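\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Mixing angles and production of sterile neutrinos below the electroweak scale:\\ the index of refraction at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The production of sterile neutrinos in the early Universe is controlled by an effective mixing angle, which depends on the index of refraction of the active neutrino. Existing calculations of the production take this index at one loop. We compute it at two loops in a plasma of leptons and quarks at $T\ll M_W$.

For massless fermions we obtain the full dependence on momentum and temperature, with Fermi--Dirac statistics. The diagrams with a closed loop of light fermions, which dominate, are evaluated including their constant terms. The other diagrams are determined up to one additive constant. We include the thresholds of heavy fermions and resum the leading logarithms of QCD.

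The correction is enhanced by $\ln(M_W^2/T^2)$ and by the number of fermion species. It increases the thermal potential by $16\%$ at $T=2\,\mathrm{GeV}$. At $T=250\,\mathrm{MeV}$ the increase for an ideal gas of quarks is $25\%$ for $\nu_e$ and $66\%$ for $\nu_\tau$. Where the medium suppresses the mixing, the production rate falls to $0.74$, $0.64$ and $0.36$ of its usual value, respectively. We obtain the corrected frozen distribution analytically for masses of several MeV.
\end{abstract}

\maketitle

\section{Introduction}

Sterile neutrinos appear in most explanations of neutrino masses. With masses of a few keV they are candidates for warm dark matter, and heavier ones can affect nucleosynthesis through their decays. In either case mixing with active neutrinos produces them in the primordial plasma \cite{BD,DW,SF}. The yield depends on two properties of the active neutrino in the medium: its damping rate and its index of refraction.

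Lello, Boyanovsky and Pisarski \cite{LBP} expressed the effective mixing angle and the production rate of each helicity through the self-energy of the active neutrino, and evaluated this self-energy at one loop. They argued that for $T\ll M_W$ the two loop terms can be dropped from the mixing angle, since they carry an extra power of $\alpha_w$. The same power counting is used in Ref.~\cite{ALS}.

The damping rate has been studied in much greater detail. Hadronic processes \cite{ALS,Venu,BK}, scattering at electroweak temperatures \cite{GL} and higher order corrections \cite{JL1,JL2} have all been considered. The index of refraction used for production has remained the one loop result, whose low temperature limit is due to N\"otzold and Raffelt \cite{NR}. This is so in Refs.~\cite{ALS,Venu,BK,GL} and in the recent studies of vector boson decay \cite{Abada,LP}.

The closest earlier work is that of Langacker and Liu \cite{LL}. They averaged one loop forward amplitudes over a plasma of electrons and neutrinos at a few MeV, kept the leading logarithms, and found corrections of $10$--$20\%$. The observation that logarithms make these corrections sizable is theirs. A CP-even energy shift of order $G_F^2$ was also found recently in a study of flavor instabilities \cite{beta}. To our knowledge the two loop index of refraction has not been obtained for the plasma in which sterile neutrinos are produced, where most of the targets are quarks.

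\vspace{3mm}
\textbf{Motivation and goals:}
Sterile neutrinos with masses from keV to tens of MeV are produced mainly between $100\,\mathrm{MeV}$ and a few GeV. At one loop the thermal potential of $\nu_\alpha$ comes only from leptons of flavor $\alpha$, whereas at two loops every fermion in the plasma contributes. The logarithm is only $4$--$8$ at these temperatures, so its argument must be computed as well as its coefficient. Our goals are \textbf{i)} to obtain this two loop term, and \textbf{ii)} to determine its effect on the mixing angle and on the frozen distribution.

\vspace{3mm}
\textbf{Brief summary of results:}
\begin{itemize}
\item The two loop self-energy for five flavors of massless quarks is given by eq.~(\ref{main}). Its dependence on $q$ and $T$ is complete at leading power in $qT/M_W^2$ and $T^2/M_W^2$. One constant is left undetermined, and it is enhanced neither by a logarithm nor by the number of light species.
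\item Fermions too heavy to be produced still refract. For $\nu_\tau$ at $T\ll m_\tau$ the charged current is Boltzmann suppressed at one loop but not at two loops, which makes the relative correction largest for this flavor.
\item The leading QCD logarithms are summed by eqs.~(\ref{bq}) and (\ref{rgsol}).
\item The correction lowers the production rate. For masses of several MeV the frozen distribution is given by eq.~(\ref{frozen}).
\end{itemize}

\section{Mixing angle in the medium and the two loop self-energy}

Consider a sterile neutrino of mass $M_s$ which mixes with $\nu_\alpha$ through a vacuum angle $\theta\ll1$, in a plasma with no chemical potentials. We write the inverse propagator of the negative helicity active neutrino as $\omega-q+\Sigma^-$, and set
\be
\Sigma^-(\omega=q,q)=\Delta+i\gamma\,,\qquad \xi=\frac{M_s^2}{2q}\,,\qquad y=\frac qT\,.
\ee
For $q\gg M_s$ the distribution function $n^-$ of sterile-like states of negative helicity obeys \cite{LBP}
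\be
\frac{dn^-}{dt}=2\gamma\,\theta_{eff}^2\,\big[n_F(q)-n^-\big]\,,\qquad
\theta_{eff}^2=\frac{\theta^2}{(1+\Delta/\xi)^2+(\gamma/\xi)^2}\,,\label{kin}
\ee
with $n_F(q)=1/(e^{y}+1)$. The mixing angle for positive helicity is practically that of the vacuum \cite{LBP}, so only $\Sigma^-$ is needed. We write
\be
\Sigma^-=G_F^2\,q\,T^4\,(b+ic)\,,\qquad b=b_1+b_2\,,
\ee
where the subscript counts loops. For $qT,T^2\ll M_W^2$ and a relativistic charged lepton \cite{NR},
\be
b_1=b_W+b_Z\,,\qquad b_W=\frac{14\sqrt2\,\pi^2}{45\,G_FM_W^2}=57.6\,,\qquad b_Z=\frac{7\sqrt2\,\pi^2}{45\,G_FM_Z^2}=22.4\,.\label{b1}
\ee
Numerical values use $G_F=1.1664\times10^{-5}\,\mathrm{GeV}^{-2}$, $M_W=80.37\,\mathrm{GeV}$, $M_Z=91.19\,\mathrm{GeV}$ and $s_w^2=0.231$. Until section \ref{sub:heavy} all fermions except the top quark are massless.

Tadpole diagrams vanish, because the neutral current has no expectation value. The other two loop diagrams fall into two classes.

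\textbf{Class A:} a closed loop of light fermions is inserted in the $W$ or $Z$ line of the one loop self-energy. The insertion is transverse, so this class is gauge independent. Each doublet enters the $W$ line with weight $w=1$. Each Weyl field enters the $Z$ line with weight $w=g_f^2$, where $g_f=T_3-Q_fs_w^2$. The total weights are
\be
n_W=9\,,\qquad n_Z=\sum_fg_f^2=\frac{21}{4}-10s_w^2+\frac{40}{3}s_w^4=3.651\,.
\ee

\textbf{Class B:} crossed and vertex diagrams, corrections to the internal lepton line, and loops containing bosons or the top quark.

A retarded function can be ordered by the number of thermal distribution functions, the coefficients being forward scattering amplitudes in vacuum \cite{Barton}. At two loops at most two distribution functions occur, so that
\be
\Sigma^-=\Sigma_{(1)}+\Sigma_{(2)}\,.
\ee
Here $\Sigma_{(1)}$ contains $2\to2$ amplitudes up to one loop, and $\Sigma_{(2)}$ contains $3\to3$ amplitudes at tree level.

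\section{Forward scattering in the plasma}

\subsection{One thermal particle}

Let $A(s)$ be the forward amplitude of $\nu_\alpha$, summed over all particle and antiparticle states of the targets. With $s=2qk(1-\cos\varphi)$,
\be
\Sigma_{(1)}=\frac1{2q}\int\frac{d^3k}{(2\pi)^3\,2k}\,n_F(k)\,A(s)=\frac{T}{32\pi^2q^2}\int_0^\infty ds\,\ln\big(1+e^{-s/4qT}\big)\,A(s)\,.\label{avg}
\ee
We use $\int_0^\infty dx\,x^{p-1}\ln(1+e^{-x})=\Gamma(p)(1-2^{-p})\zeta(p+1)$ and its derivative at $p=3$. This gives the rule
\be
A=s^2(a_0+a_1\ln s)\quad\Longrightarrow\quad\Sigma_{(1)}=\frac{7\pi^2}{180}\,qT^4\,(a_0+a_1\ln\bar s)\,,\label{rule}
\ee
where
\be
\bar s=4qT\exp\Big[\frac32-\gamma_E+\frac{\ln2}{7}+\frac{\zeta'(4)}{\zeta(4)}\Big]=10.43\,qT\,.\label{sbar}
\ee
We define $L_V=\ln(M_V^2/\bar s)$ for $V=W,Z$. In class A the thermal particle lies either in the closed loop or on the open line.

\vspace{2mm}
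\textbf{Exchange:} If it lies in the closed loop, $A$ is a sum of box diagrams. This sum is even in $s$ by crossing, vanishes at $s=0$, and grows more slowly than $s^2$. It is therefore fixed by the forward dispersion relation \cite{GGT}
\be
A(s)=\frac{2s^2}{\pi}\int_0^\infty ds'\,\frac{\sigma(s')}{s'^2-s^2-i0}\,,\label{disp}
\ee
where $\sigma$ is the sum of the tree cross sections for the exchange of $V$.

Each doublet, or each Weyl field, supplies two reactions. For a quark doublet they are $\nu d\to l\,u$ and $\nu\bar u\to l\,\bar d$. For the $Z$ they are elastic scattering on $f$ and on $\bar f$. We call a reaction type $S$ if the incoming helicities are equal and type $U$ if they are opposite:
\be
|\mathcal M_S|^2=\frac{32\,wG_F^2\,s^2}{(1-t/M_V^2)^2}\,,\qquad|\mathcal M_U|^2=\frac{32\,wG_F^2\,u^2}{(1-t/M_V^2)^2}\,.\label{ME}
\ee
With $x=s/M_V^2$ and $z=-t/s$, and one integration by parts in $\sigma_U$,
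\be
\sigma_S=\frac{2wG_F^2}{\pi}\frac{s}{1+x}\,,\qquad
\sigma_U=\frac{2wG_F^2s}{\pi}\int_0^1dz\,\frac{(1-z)^2}{(1+xz)^2}=\frac{2wG_F^2s}{\pi}\int_0^1dz\,\frac{2z(1-z)}{1+xz}\,.
\ee
Both dispersion integrals reduce to
\be
h(x)=\int_0^\infty\frac{x'\,dx'}{(1+x')(x'^2-x^2-i0)}=\frac{\ln(1/x)}{1-x^2}+\frac{i\pi}{2(1+x)}\,,
\ee
and we obtain
\be
A_S=\frac{4wG_F^2}{\pi^2}\,s^2h(x)\,,\qquad A_U=\frac{4wG_F^2}{\pi^2}\,s^2\int_0^1dz\,2z(1-z)\,h(xz)\,.\label{box}
\ee
Since $\mathrm{Re}\,h>0$, these terms increase $\Delta$ for every target and every momentum. There is no cancellation between species. For $x\ll1$,
\be
A_S=\frac{4wG_F^2s^2}{\pi^2}\Big[\ln\frac1x+\frac{i\pi}2\Big]\,,\qquad
A_U=\frac{4wG_F^2s^2}{3\pi^2}\Big[\ln\frac1x+\frac56+\frac{i\pi}2\Big]\,.\label{boxlow}
\ee

\vspace{2mm}
\textbf{Annihilation:} If the thermal particle lies on the open line, it is a lepton of flavor $\alpha$. The closed loop is then the vacuum polarization of a boson of virtuality $\pm s$. Including the tree amplitude, $A=P_V(s)+P_V(-s)$ with
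\be
P_V(s)=\frac{g_V^2\,s}{M_V^2-s+\kappa_V\,s\,\ln(-s/M_V^2-i0)}\,,\qquad
\kappa_V=\frac{\Gamma_V}{\pi M_V}=\frac{2n_VG_F^2M_V^4}{3\pi^2g_V^2}\,.\label{pol}
\ee
Here $g_W^2=4\sqrt2\,G_FM_W^2$, $g_Z^2=2\sqrt2\,G_FM_Z^2$, and $\Gamma_V$ is the width. The polynomial part of the loop is fixed by requiring that $G_F$ be the coupling at zero momentum and $M_V$ the physical mass. For $x\ll1$,
\be
P_V(s)+P_V(-s)=\frac{2g_V^2s^2}{M_V^4}+\frac{4n_VG_F^2s^2}{3\pi^2}\Big[\ln\frac1x+\frac{i\pi}2\Big]\,.\label{pollow}
\ee
By (\ref{rule}) the first term reproduces (\ref{b1}).

Equations (\ref{avg}), (\ref{box}) and (\ref{pol}) give the class A terms with one thermal fermion for any $qT/M_W^2$, including the region where vector bosons are produced on shell. For $qT\ll M_W^2$ a reaction of weight $w$ contributes to $b_2$ as follows:
\be
S:\ \frac{7w}{45}\,L_V\,,\qquad U:\ \frac{7w}{135}\Big(L_V+\frac56\Big)\,,\qquad\text{annihilation}:\ \frac{7w}{135}\,L_V\,.\label{each}
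\ee
Their sum, with the imaginary part restored, is
\be
\Sigma_{(1)}=G_F^2\,qT^4\Big\{b_1+\frac7{27}\sum_Vn_V\Big(L_V+\frac16+\frac{i\pi}2\Big)\Big\}\,.\label{S1}
\ee

\subsection{Two thermal particles}

In $\Sigma_{(2)}$ the distribution functions cut off both loop momenta. For $qT,T^2\ll M_W^2$ the boson lines can then be contracted to points, leaving the sunset diagram of the Fermi theory. In appendix \ref{app:sunset} we evaluate it in position space. For a channel of weight $w$ the result is
\be
\Sigma_{(2)}=\frac{7w}{27}\,G_F^2\,qT^4\,\mathcal S(y)\,,\qquad
\mathcal S(y)=6i\int_0^\infty\frac{dx}{x^4}\Big[K\Big(\frac{\pi x}{y}\Big)-1\Big]\Big(e^{ix}-1-ix+\frac{x^2}2\Big)\,,\label{S2}
\ee
where, with $g=1/\sinh v$,
\be
K(v)=\frac{36}7\Big[\frac14-\frac6{v^2}+\frac{42}{v^4}+\Big(\frac8{3v}-\frac{56}{v^3}\Big)g+\Big(\frac{20}{v^2}-2\Big)g'+\Big(\frac{2v}3-\frac4v\Big)g''+\frac{16g^2}{v^2}-\frac{16gg'}v+2g'^2+4gg''\Big]\,.\label{K}
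\ee
The function $K$ is even and regular on the real axis, with $K(0)=1$ and $K(\infty)=9/7$. Hence $\mathcal S\to0$ at large $y$. At small $y$, $\mathrm{Re}\,\mathcal S\simeq\frac27\ln(1/y)$ and $\mathrm{Im}\,\mathcal S\to\pi/7$.

For thermal momenta $\mathrm{Re}\,\mathcal S$ is small. At $v=1,2,3,4,5,6,8,10$, eq.~(\ref{K}) gives $K=1.01$, $0.99$, $0.83$, $0.69$, $0.67$, $0.72$, $0.88$, $1.00$. A trapezoidal estimate with these values gives $\mathrm{Re}\,\mathcal S(3)\approx-0.1$.

\section{Real part: index of refraction at two loops}

\subsection{Massless fermions}

It remains to find how class B depends on $q$ and $T$. Below $M_W$ the neutrino interacts through the Fermi operators and through operators of dimension eight. A single Fermi vertex gives the expectation value of a current, which vanishes. At this order, any dependence other than $qT^4$ times a constant must therefore come from two Fermi vertices, or from the electromagnetic running of the operator responsible for $b_W$.

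\vspace{2mm}
\textbf{Two Fermi vertices:} After a Fierz transformation the crossed diagrams become the same sunset as before, so they only change the weights. The left handed lepton $l_\alpha$ has total weight $(1+g_L)^2$, with $g_L=s_w^2-\frac12$, of which class A contains $1+g_L^2$. The neutrino $\nu_\alpha$ has total weight $\frac12$, of which class A contains $\frac14$. The interference thus has weight
\be
n_I=2g_L+\frac14=-0.288\,,\qquad n\equiv n_W+n_Z+n_I=12.36\,.
\ee

\textbf{Electromagnetic running:} The coefficient $b_W$ is proportional to the traceless stress tensor $\epsilon_l$ of the charged lepton, renormalized at $M_W$. This operator mixes with that of the photon. The spin two anomalous dimensions \cite{GW} give
\be
\frac{d\epsilon_l}{d\ln\mu^2}=\frac{\alpha}{2\pi}\Big(-\frac43\,\epsilon_l+\frac23\,\epsilon_\gamma\Big)\,.\label{qed}
\ee
The second term is the logarithm known from neutrino--photon scattering \cite{DR}. At $\mu=2\pi T$ we have $\epsilon_\gamma=\frac47\epsilon_l$, so $b_W$ changes by $-(10\alpha/21\pi)\,b_WL_T$, with $L_T=\ln(M_W^2/4\pi^2T^2)$.

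\vspace{2mm}
Adding these terms to (\ref{S1}) and (\ref{S2}) gives our main result:
\be
\boxed{\;b_2+ic=\frac7{27}\Big\{n_W\Big(L_W+\frac16\Big)+n_Z\Big(L_Z+\frac16\Big)+n_IL_W+n\Big[\frac{i\pi}2+\mathcal S(y)\Big]\Big\}-\frac{10\alpha}{21\pi}\,b_WL_T+\delta\;}\label{main}
\ee
The real constant $\delta$ comes from class B and is independent of $q$ and $T$. We have not computed it. Its natural scale is $(\alpha_w/4\pi)\,b_1\simeq0.2$. Numerically,
\be
b_2=3.205\Big[\ln\frac{M_W^2}{10.43\,qT}+\mathrm{Re}\,\mathcal S(y)\Big]+0.79-0.064\,L_T+\delta\,,\qquad c=5.03\,\rho(y)\,,\label{num}
\ee
where $\rho=1+\frac2\pi\mathrm{Im}\,\mathcal S$. The factor $10.43$ shifts $b_2$ by $7.5$, or $9\%$ of $b_1$. A calculation restricted to the leading logarithm would leave a term of this size undetermined.

The imaginary part checks the normalization. For $y\gg1$ the interaction rate is $2\gamma=(7\pi/27)\,n\,G_F^2qT^4$. In a plasma of electrons and three neutrinos the weights add up to $n=1.126$ for $\nu_\mu$. The coefficient is then $0.92$, the standard value \cite{AFP}.

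\subsection{Heavy fermions}\label{sub:heavy}

Suppose a reaction on a light target has a final state of mass scale $m$, with $\bar s\ll m^2\ll M_W^2$. It gives no damping, but it still contributes to (\ref{disp}). The mass alters $\sigma(s')$ only at $s'\sim m^2$, by a factor $F$ which can be taken from the Fermi theory. The massless integral $\int^\Lambda ds'\,s'/(s'^2-s^2)$, whose real part is $\ln(\Lambda/s)$, is replaced by
\be
\int^\Lambda\frac{ds'}{s'}\,F=\ln\frac\Lambda{m^2}-k\,.
\ee
Thus in (\ref{each}) one substitutes
\be
L_V\to\ln\frac{M_V^2}{m^2}-k\,.\label{thr}
\ee
With $z=m^2/s'$ and $\beta=\sqrt{1-4z}$, the factors and the resulting constants are:
\begin{center}
\begin{tabular}{l|c|c}
reaction & $F$ & $k$\\ \hline
$S$, one massive particle & $(1-z)^2$ & $3/2$\\
$U$ or annihilation, one massive particle & $(1-z)^2(1+z/2)$ & $4/3$\\
$S$, two equal masses & $\beta(1-2z)$ & $7/3$\\
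$U$ or annihilation, two equal masses & $\beta(1-z+6\chi z)$ & $13/6-\chi$
\end{tabular}
\end{center}
Here $\chi=g_Lg_R/(g_L^2+g_R^2)$ for the annihilation through the $Z$ into a Dirac fermion with chiral couplings $g_{L,R}$, and $\chi=0$ for $W$ exchange.

For $\nu_\tau$ at $T\ll m_\tau$, $b_W$ is suppressed by $e^{-m_\tau/T}$. The charged current reactions on light quarks and leptons survive, with $\ln(M_W^2/m_\tau^2)=7.62$.

\subsection{Strong interactions}

Since $\alpha_sL_W$ is of order one, the terms with quark targets need resummation. Insert (\ref{ME}) in (\ref{disp}) and integrate over $s'$ at fixed $Q^2=-t\gg s$. For type $S$ the logarithm takes the form
\be
\int\frac{dQ^2}{Q^2}\,\frac1{(1+Q^2/M_V^2)^2}\,,
\ee
and for type $U$ it is one third of this. It is built up uniformly in $\ln Q^2$ between $\bar s$ and $M_V^2$, where the operator product expansion of the two quark currents applies \cite{CH}.

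The thermal average (\ref{rule}) is proportional to $\int d^3k\,k\,n_F(k)$, the free value of the traceless stress tensor of the quark. Scalar operators multiply $\gamma^\mu q_\mu$ in the self-energy and drop out of $\Sigma^-$ at $\omega=q$. The leading logarithms are therefore summed by renormalizing the stress tensor at $Q$. The same operators are used in this way for the scattering of heavy dark matter on nucleons \cite{HS}.

Let $e_f(Q)$ and $e_g(Q)$ be the thermal averages of the $00$ components of the traceless tensors of flavor $f$ and of the gluons. We measure them in units of $7\pi^2T^4/20$, so that $e_f=1$ and $e_g=32/21$ in an ideal gas. From (\ref{each}),
\be
b_2^{\rm quark}=\sum_f\omega_f\int_{\mu^2}^{M_W^2}\frac{dQ^2}{Q^2}\,e_f(Q)\,,\qquad\omega_{d,s}=0.582\,,\quad\omega_{u,c}=0.245\,,\quad\omega_b=0.115\,,\label{bq}
\ee
where $\mu^2\simeq\bar s$, or the threshold scale of (\ref{thr}) for a closed channel. The evolution is \cite{GW}
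\be
\frac{de_f}{d\ln Q^2}=\frac{\alpha_s}{2\pi}\Big(-\frac{16}9\,e_f+\frac13\,e_g\Big)\,,\qquad e_g+\sum_fe_f=e_{tot}=\text{const}\,.
\ee
For $N_f$ flavors define $\beta_0=11-\frac23N_f$, $e_\infty=3e_{tot}/(16+3N_f)$ and $\eta=\alpha_s(\mu)/\alpha_s(M_W)$, and let $\bar e$ be the flavor average of $e_f$. Then $\bar e-e_\infty\propto\alpha_s^{d_+}$ and $e_f-\bar e\propto\alpha_s^{d_-}$, with $d_+=(32+6N_f)/9\beta_0$ and $d_-=32/9\beta_0$. Since $1/\alpha_s$ is linear in $\ln Q^2$, the average of $e_f$ over the range of (\ref{bq}) is
\be
\langle e_f\rangle=e_\infty+\big[\bar e(\mu)-e_\infty\big]\phi(d_+)+\big[e_f(\mu)-\bar e(\mu)\big]\phi(d_-)\,,\qquad\phi(d)=\frac{\eta^{1-d}-1}{(1-d)(\eta-1)}\,.\label{rgsol}
\ee

We denote by $r$ the ratio of (\ref{bq}) to its value for free quarks. For $T=2\,\mathrm{GeV}$ and $y=3$ we have $\mu\simeq11\,\mathrm{GeV}$, $N_f=5$ and $\eta\simeq1.45$. Ideal gas values at $\mu$ then give $r=0.94$. Near the QCD crossover $e_f(\mu)$ is nonperturbative. It is, however, the equilibrium average of a local operator, and so can be computed on the lattice without analytic continuation.

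\section{Effective mixing angles and production rates}

Let $\theta_{eff,1}$ be the mixing angle (\ref{kin}) computed with $b_1$ in place of $b$ and with the same damping rate. For $b_2>0$,
\be
\Big(\frac{b_1}{b}\Big)^2\le\frac{\theta_{eff}^2}{\theta_{eff,1}^2}\le1\,.\label{ratio}
\ee
The production rates are in the same ratio. Since $c\ll b$, the lower limit is nearly reached when $\Delta\gg\xi$.

Table \ref{tab:main} shows the size of the effect for $y=3$. The two temperatures are typical of the production of sterile neutrinos of about $4\,\mathrm{MeV}$ and $7\,\mathrm{keV}$. The first row follows from (\ref{num}). The other two follow from (\ref{each}) and (\ref{thr}), as itemized in appendix \ref{app:list}. At $250\,\mathrm{MeV}$ we do not know $r$, so we display the free value $r=1$ and, for illustration, $r=\frac12$. Even $r=0$ would leave corrections of $12\%$ for $\nu_e$ and $28\%$ for $\nu_\tau$.

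\begin{table}[h]
\begin{tabular}{c|c|c|c|c|c|c}
$T$ & flavor & $b_1$ & $b_2$ & $r$ & $b_2/b_1$ & $(b_1/b)^2$\\ \hline
$2\,\mathrm{GeV}$ & $e,\mu$ & $80.0$ & $5.7+7.5\,r$ & $0.94$ & $0.16$ & $0.74$\\
$250\,\mathrm{MeV}$ & $e$ & $80.0$ & $9.3+10.9\,r$ & $\frac12\,;\ 1$ & $0.18\,;\ 0.25$ & $0.71\,;\ 0.64$\\
$250\,\mathrm{MeV}$ & $\tau$ & $24.2$ & $6.7+9.2\,r$ & $\frac12\,;\ 1$ & $0.47\,;\ 0.66$ & $0.47\,;\ 0.36$
\end{tabular}
\caption{One and two loop coefficients at $q=3T$. We omit $\delta$ and $\mathrm{Re}\,\mathcal S$; the latter would lower $b_2$ by about $0.3$ or less. The value of $b_1$ for $\nu_\tau$ includes $1.9$ from thermal $\tau$ leptons. At $250\,\mathrm{MeV}$, $\nu_\mu$ differs from $\nu_e$ only by small terms in $m_\mu^2$.}
\label{tab:main}
\end{table}

The correction also affects resonant production \cite{SF}. A resonance requires the potential due to the lepton asymmetry to equal $\xi+\Delta$. If the slow dependence of $b$ on $q$ is neglected, the minimum of $\xi+\Delta$ over $q$ is $\sqrt{2b}\,G_FT^2M_s$. The smallest asymmetry that gives a resonance at a given temperature therefore grows by the factor $\sqrt{b/b_1}$.

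\section{Cosmological production}

Take radiation domination with a constant number $g_{eff}$ of degrees of freedom. Then $y$ is constant and $H=T^2/M_0$, with $M_0=M_{pl}/(1.66\,g_{eff}^{1/2})$. For a vanishing initial population the solution of (\ref{kin}) at late times is
\be
n^-(y)=n_F\,\big[1-e^{-I(y)}\big]\,,\qquad I=\int\frac{dT}{HT}\,2\gamma\,\theta_{eff}^2\,.
\ee
In terms of $\sigma=\sqrt2\,y\,G_FT^3/M_s$ we have $\Delta/\xi=b\sigma^2$ and $\gamma/\xi=c\sigma^2$, so that
\be
I=\frac{\sqrt2}3\,\theta^2G_FM_sM_0\int_0^\infty\frac{c\;d\sigma}{(1+b\sigma^2)^2+c^2\sigma^4}\,.
\ee
For constant $b$ this is the integral of Ref.~\cite{DW}. Here $b$ runs, with $db/d\ln T^2=-3.14$ by (\ref{num}), and we must determine the temperature at which it is to be evaluated.

Define $T_*(y)$ by $\Delta=\xi$, and let $b_*=b(y,T_*)$:
\be
T_*=\Big(\frac{M_s^2}{2b_*y^2G_F^2}\Big)^{1/6}\simeq1.3\,\mathrm{GeV}\,\Big(\frac{M_s}{\mathrm{MeV}}\,\frac3y\Big)^{1/3}.
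\ee
With $x=\sqrt{b_*}\,\sigma=(T/T_*)^3$ we have $b=b_*(1-\varepsilon\ln x)$, where $\varepsilon=2.09/b_*\simeq0.02$. To first order in $\varepsilon$, and dropping $c^2/b^2$, the integral is $c/\sqrt{b_*}$ times
\be
\int_0^\infty dx\,\Big[\frac1{(1+x^2)^2}+\frac{2\varepsilon\,x^2\ln x}{(1+x^2)^3}\Big]=\frac\pi4\,.
\ee
The second term integrates to zero because it changes sign under $x\to1/x$. The running is thus accounted for by evaluating $b$ at $T_*$. Up to relative corrections of order $\varepsilon^2$ and $c^2/b^2$,
\be
I(y)=\frac{\pi}{6\sqrt2}\,\theta^2G_FM_sM_0\,\frac{c(y)}{\sqrt{b_*}}=2.0\times10^9\;\theta^2\,\Big(\frac{M_s}{\mathrm{MeV}}\Big)\Big(\frac{80}{g_{eff}}\Big)^{1/2}\rho(y)\,\Big[1+\frac{b_2(y,T_*)}{b_1}\Big]^{-1/2}.\label{frozen}
\ee
The last factor is the new correction. For $M_s\simeq4\,\mathrm{MeV}$ and $y=3$ it equals $0.93$.

Equation (\ref{frozen}) applies from a few MeV to a few tens of MeV, where the $\tau$ and the charm quark are roughly relativistic at $T_*$ and $\bar s\ll M_W^2$. In this range it exceeds the yield from vector boson decay found in Ref.~\cite{LBP} by more than two orders of magnitude. This agrees with the role of that yield as a lower bound, and with Ref.~\cite{LP}.

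For keV masses $g_{eff}$, $c$ and $b_1$ all vary during production. The bound (\ref{ratio}) still holds at each temperature, but the factor $(b_1/b)^{1/2}$ is only an estimate. With table \ref{tab:main} it suggests a reduction of the non-resonant abundance by $8$--$11\%$ for mixing with $\nu_e$, and by $17$--$22\%$ for mixing with $\nu_\tau$.

\section{Discussion}

\subsection{Validity of approximations}

\begin{itemize}
\item \emph{Low temperature.} Equation (\ref{main}) neglects powers of $\bar s/M_W^2$ and $T^2/M_W^2$. At $T=2\,\mathrm{GeV}$ and $y=3$, $\bar s/M_W^2=0.02$. Near $T\simeq8\,\mathrm{GeV}$, where vector boson decay produces negative helicity states \cite{LBP,LP}, the logarithm is of order one. There the unexpanded amplitudes (\ref{box}) and (\ref{pol}) are required. We make no claim for $T\gtrsim M_W$.
\item \emph{The constant $\delta$.} It contains the non-logarithmic electroweak and electromagnetic corrections to $b_1$. For example, the top quark correction to the strength of the neutral current, about $1\%$, contributes $0.2$. We expect $\delta$ to be of the order of one percent of $b_1$, but this is an estimate.
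\item \emph{QCD.} Corrections of order $\alpha_s$ without a logarithm are not included, in either $b_2$ or $c$. Those in $c$ affect the normalization of (\ref{frozen}) but not its last factor. At $250\,\mathrm{MeV}$, where $\bar s\simeq2\,\mathrm{GeV}^2$, the constants in the hadronic terms are those of free quarks and are only indicative.
\item \emph{Masses.} We treat each fermion as either massless or heavy. Intermediate values require the thermal average and the dispersion relation with the masses retained.
\end{itemize}

\subsection{Comparison to other results}

Our logarithms can be compared with those of Langacker and Liu \cite{LL} for $\nu_e$ scattering on $e^\pm$. Relative to the tree amplitude, an annihilation or type $U$ reaction of unit weight gives $\alpha L_W/(12\pi s_w^2)$. This equals their vacuum polarization per doublet. The first term of (\ref{qed}) gives the coefficient $-2\alpha/3\pi$, which equals the sum of the two electromagnetic logarithms in their eqs.~(3.11) and (3.28).

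In the unit $\alpha L_W/(12\pi s_w^2)$, our vertex and box logarithms add up to
\be
4(1+g_L)^2+4g_R^2-1=4s_w^2+8s_w^4\,,
\ee
with $g_R=s_w^2$. Their eq.~(3.28) has $1+4s_w^2+8s_w^4$. The extra unit is what a crossed $WW$ box would give. It is absent here because $\nu_ee^+$ cannot scatter by $W$ exchange in the $t$ channel. The difference is less than $2\%$ of the coefficient of the logarithm in (\ref{num}).

Ref.~\cite{LL} does not treat quark or gluon targets, the thermal scale (\ref{sbar}), or the terms with two thermal particles. We claim no novelty for the imaginary part $c$. It is the leading order rate of the Fermi theory, which is treated in Refs.~\cite{ALS,Venu,JL2}.

\section{Summary of results, conclusions, further questions}

We have extended the effective mixing angle of Ref.~\cite{LBP} to two loops for $T\ll M_W$. The result is eq.~(\ref{kin}) with the self-energy (\ref{main}), supplemented by (\ref{thr}) for heavy fermions and by (\ref{bq}) for the strong interactions.

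The extra power of $\alpha_w$ is offset by a logarithm and by the number of species, whose closed loops all contribute with the same sign. In the examples of table \ref{tab:main} the thermal potential grows by $16$--$25\%$ for $\nu_e$, and by one half or more for $\nu_\tau$ near the QCD crossover unless the quark contribution is strongly reduced. Calculations which use the one loop potential therefore overestimate non-resonant production. They can be corrected by replacing $b_1$ with $b_1+b_2$.

\vspace{2mm}
\textbf{Further questions:} For keV dark matter the main missing input is the quark part of the stress tensor near the crossover. With it, the kinetic equations could be integrated with a realistic equation of state. A determination of $\delta$ would complete the two loop result. In the presence of a lepton asymmetry, the shift of the resonance may also change the spectrum, and with it the bounds from structure formation.

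\appendix

\section{The sunset diagram on the light cone}\label{app:sunset}

We use units $\pi T=1$ and the variables $u=R-t$, $v=R+t$ and $\lambda=u+v$, where $R=|\vec x|$. The Wightman functions of a massless fermion are proportional to $\gamma^\mu\partial_\mu d$, where the sum over thermal images gives
\be
d=\sum_{j=-\infty}^\infty\frac{(-1)^j}{(u+ij\pi)(v-ij\pi)}=\frac{f+g}{\lambda}\,,\qquad f=\frac1{\sinh u}\,,\quad g=\frac1{\sinh v}\,.
\ee
The two operator orderings correspond to $t\to t\mp i0$.

For either chirality the closed loop is proportional to $2\partial_\mu d\,\partial_\nu d-g_{\mu\nu}(\partial d)^2$. Contracting it with the open line gives $4(\partial d)^2\gamma^\mu\partial_\mu d$, and $(\partial d)^2=-4d_ud_v$, where subscripts denote derivatives. The retarded self-energy is $\Theta(t)$ times the difference of the two orderings. Away from the origin this difference is supported at the pole $u=0$, so the integral over $u$ is a residue. We drop overall constants and fix the normalization at the end.

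\vspace{2mm}
\textbf{Angular integral:} The component $\Sigma^-$ is the projection on $\ell^\mu=(1,\hat q)$. At $\omega=q$,
\be
R^2\!\int_{-1}^1\!d\cos\varphi\;e^{iq(t-R\cos\varphi)}(\partial_t+\cos\varphi\,\partial_R)d=e^{iqv}\Big[\frac{i\lambda d_u}q-\frac{d_u+d_v}{q^2}\Big]+e^{-iqu}\Big[\frac{i\lambda d_v}q+\frac{d_u+d_v}{q^2}\Big]\,.
\ee
Multiply by $d_ud_v$ and take the residue at $u=0$. The term with $e^{-iqu}$ gives a Laurent polynomial in $q$. So do the ultraviolet subtractions at the origin and the boundary terms at $v\to0$. We write $\doteq$ for equality up to such polynomials. After one integration by parts,
\be
\Sigma^-\doteq\frac{\text{const}}{q^2}\int_0^\infty dv\,e^{iqv}\,(R_1'+R_2)\,,\qquad R_1=\operatorname*{Res}_{u=0}\lambda\,d_u^2d_v\,,\quad R_2=\operatorname*{Res}_{u=0}d_ud_v(d_u+d_v)\,.
\ee

\textbf{Residues:} Insert $d_u=f'/\lambda-(f+g)/\lambda^2$ and $d_v=g'/\lambda-(f+g)/\lambda^2$. The pole parts that are needed are
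\begin{align}
&f\to u^{-1}\,,\quad f'\to-u^{-2}\,,\quad f^2\to u^{-2}\,,\quad ff'\to-u^{-3}\,,\quad f^3\to u^{-3}-\tfrac12u^{-1}\,,\nonumber\\
&f'^2\to u^{-4}+\tfrac13u^{-2}\,,\quad f^2f'\to-u^{-4}+\tfrac16u^{-2}\,,\quad ff'^2\to u^{-5}+\tfrac16u^{-3}-\tfrac18u^{-1}\,.
\end{align}
With $\operatorname{Res}u^{-j-1}\lambda^{-p}=(-1)^j\binom{p+j-1}{j}v^{-p-j}$ we find
\begin{align}
R_1&=\frac{10}{v^7}-\frac{11}{6v^5}+\frac1{8v^3}+\Big(\frac1{v^4}-\frac{15}{v^6}\Big)g+\Big(\frac4{v^5}-\frac2{3v^3}\Big)g'+\frac{5g^2}{v^5}-\frac{4gg'}{v^4}\,,\\
R_2&=\frac{28}{v^8}-\frac{19}{6v^6}+\frac1{8v^4}+\Big(\frac4{3v^5}-\frac{34}{v^7}\Big)g+\Big(\frac{15}{v^6}-\frac1{v^4}\Big)g'+\frac{9g^2}{v^6}-\frac{10gg'}{v^5}+\frac{2g'^2}{v^4}\,.
\end{align}
Therefore $R_1'+R_2=-7K(v)/(36v^4)$, with $K$ given by (\ref{K}). At small $v$ the higher poles cancel, leaving $R_1\simeq7/(90v^3)$ and $R_2\simeq7/(180v^4)$, so that $K(0)=1$.

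Now write $K=1+(K-1)$. The first piece gives $6iq^{-2}\int dv\,v^{-4}e^{iqv}\doteq-q\ln(-iq)$. In the second we may subtract the first three Taylor terms of $e^{iqv}$, which gives $q\,\mathcal S$. Thus, for some constant $N$,
\be
\Sigma^-\doteq N\,q\,\big[-\ln(-iq)+\mathcal S(y)\big]\,.\label{form}
\ee

\textbf{Normalization and polynomial:} The vacuum part of the sunset vanishes at $\omega=q$. By (\ref{S1}), the part with one distribution function is $N_0\,q\,[-\ln(-iq)+\text{const}]$, with $N_0=\frac7{27}wG_F^2T^4$. It follows that
\be
\Sigma_{(2)}-Nq\,\mathcal S=-(N-N_0)\,q\ln(-iq)+\text{a Laurent polynomial}\,.\label{diff}
\ee
All terms are analytic for $\mathrm{Im}\,q>0$. We show that at $q=i\kappa$ both terms on the left vanish as $\kappa\to0$ and are $o(\kappa)$ as $\kappa\to\infty$. The right side must then vanish identically, which proves (\ref{S2}).

For $\mathcal S$ we have
\be
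\mathcal S=6\int_0^\infty\frac{dv}v\,(K-1)\,\psi(\kappa v)\,,\qquad\psi(x)=\frac{1-x+x^2/2-e^{-x}}{x^3}\,,\qquad0<\psi\le\min\Big(\frac16,\frac1{2x}\Big)\,.
\ee
The function $K-1$ is bounded, and is $O(v^2)$ at the origin. Hence $\mathcal S=O(\ln\kappa)$ at small $\kappa$ and $\mathcal S\to0$ at large $\kappa$, as required.

For $\Sigma_{(2)}$ we use momentum space. The numerator corresponding to $(\partial d)^2\,\ell\cdot\partial d$ is $(\ell\cdot k_1)(k_2\cdot k_3)$ plus cyclic permutations. Put two lines on shell, with momenta $k$ and $k'$, and let $a=\ell\cdot k$, $a'=\ell\cdot k'$ and $E=k\cdot k'$. The third line carries $q\ell+k+k'$, and
\be
\Sigma_{(2)}\propto\sum_{\pm,\pm}\int\frac{d^3k\,d^3k'}{|\vec k||\vec k'|}\,n_F(|\vec k|)\,n_F(|\vec k'|)\;\frac{q\,aa'+E\,(a+a')}{E+q\,(a+a')}\,,
\ee
where the sum runs over the signs of the two energies.

At $q=i\kappa$ the modulus of the denominator is at least $(2\kappa|E||a+a'|)^{1/2}$. The first term is then bounded by $\sqrt\kappa\,|aa'|/(|E||a+a'|)^{1/2}$. This is integrable, as one sees by integrating first over $|\vec k'|$ and then over the relative angle. The second term is bounded by $|a+a'|$ for all $\kappa$. As $\kappa\to0$ it tends to $a+a'$, which cancels under $(k,k')\to(-k,-k')$. Both limits follow.

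\vspace{2mm}
\textbf{A check:} Equation (\ref{S2}) predicts $\rho(0)=K(\infty)=9/7$. This can be tested directly in the collision integral. For $q\to0$ the two final particles are collinear with the target, and their energies satisfy $k_3+k_4=k$. The summed matrix element is proportional to $s^2+t^2+u^2$. In units $T=1$ the rate is proportional to
\be
\int_0^\infty\!\!\int_0^\infty dk_3\,dk_4\,\frac{k^2+k_3^2+k_4^2}{4\cosh\frac k2\,\cosh\frac{k_3}2\,\cosh\frac{k_4}2}=\frac{\pi^3}2\int_{-\infty}^\infty dx\,\big(2\,\mathrm{sech}^5x-\mathrm{sech}^3x\big)=\frac{\pi^4}8\,.
\ee
Here the quadrant was replaced by one sixth of the plane, and each hyperbolic secant was Fourier transformed. Keeping only the distribution $n_F(k)$ of the target gives instead $\frac53\int dk\,k^3n_F=7\pi^4/72$. The ratio is $9/7$, as predicted.

\section{Contributions at $T=250\,\mathrm{MeV}$}\label{app:list}

The targets are $u,d,s,e,\mu$ and the neutrinos, all taken massless. We neglect quark mixing and use $m_\tau=1.777$, $m_c=1.5$ and $m_b=4.8\,\mathrm{GeV}$. For the final state $\tau c$ both masses are replaced by their mean $\bar m$. At $q=3T$, $L_W=8.10$ and $L_Z=8.36$. With $l_i=\ln(M_W^2/m_i^2)$ we have $l_\tau=7.62$, $l_c=7.96$ and $\bar l=7.79$. The sums of $g_f^2$ are $1.539$ for the light quarks and $1.001$ for the light leptons.

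The following contributions to $b_2$ are in units of $7/135$.
\begin{itemize}
\item \emph{Quark targets, $Z$ exchange:} $4(1.539)(L_Z+\frac5{24})=52.7$ for both flavors.
\item \emph{Quark targets, $W$ exchange:} $9L_W+3(L_W+\frac56)+9(l_c-\frac32)=157.9$ for $\nu_e$, and $9(l_\tau-\frac32)+3(l_\tau-\frac12)+9(\bar l-\frac73)=125.6$ for $\nu_\tau$.
\item \emph{Lepton targets, $Z$ exchange:} $4(1.001)(L_Z+\frac5{24})=34.3$ for both flavors.
\item \emph{Lepton targets, $W$ exchange:} $8(L_W+\frac5{24})+(l_\tau-\frac12)=73.6$ for $\nu_e$, and $6(l_\tau-\frac32)+2(l_\tau-\frac12)+(l_\tau-\frac43)=57.3$ for $\nu_\tau$.
\item \emph{$Z$ annihilation:} $2.541L_Z+0.66+2.44+1.97=26.3$ for both flavors. The last three terms are the $\tau$, $c$ and $b$ pairs.
\item \emph{$W$ annihilation:} $5L_W+(l_\tau-\frac43)+3(l_c-\frac43)=66.7$, for $\nu_e$ only.
\item \emph{Interference:} $5n_IL_W=-11.7$ for $\nu_e$, and $\frac54L_W+2g_L(l_\tau-\frac{13}6)=7.2$ for $\nu_\tau$. Only the logarithms are significant here.
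\item \emph{Electromagnetic running:} $-9.7$ for $\nu_e$. For $\nu_\tau$ only the photon term of (\ref{qed}) acts, between $m_\tau$ and $M_W$, and it gives $3.7$.
\end{itemize}
The first two items give the coefficients of $r$ in table \ref{tab:main}, and the others give the terms independent of $r$.

\end{document}
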